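\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand\aes{a_{\emptyset}}
\newcommand{\poly}{\mathrm{poly}}
\def\np{{\sf NP}}
\def\aGASP{{\sf a\text{-}GASP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Group Activity Selection with Few Activity Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study group activity selection with approval preferences when there are few types of activities, each available in many copies. For $n$ agents with decreasing preferences, Darmann et al.\ showed how to maximize the number of participants if there is one type, and asked about two. We solve the problem for every fixed number $K$ of types, in time $n^{3K/2+O(1)}$. Adding $p$ activities with arbitrary preferences costs a factor of $(n+1)^p$. For polylogarithmically many copies the exponent drops to $K+O(1)$, which is optimal up to the additive constant under the Strong Exponential Time Hypothesis. In contrast, interval preferences make the problem NP-hard for two types. These results lead to a complexity dichotomy for all fixed combinations of the standard preference classes.
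\end{abstract}

\maketitle

\section{Introduction}
A summer school offers its students an afternoon on a lake. It has twelve sailing boats, twenty rafts and seven motor boats. Every student has a limit on how crowded a boat may be, and this limit depends on the kind of boat: someone who happily shares a raft with nine others may refuse to sail with more than two. The organizers want to get as many students as possible onto the water. There are far too many boats to try all combinations of crew sizes, but there are only three kinds of boats, and one may hope to exploit this.

This is an instance of the {\em Group Activity Selection Problem} with approval preferences ($\aGASP$), which was introduced by Darmann, Elkind, Kurz, Lang, Schauer and Woeginger~\cite{gasp}. (A journal version appeared as~\cite{gaspj}; theorem numbers below refer to~\cite{gasp}.) Preferences like those of our students are called {\em decreasing}. Darmann et al.\ prove that maximizing the number of participants is $\np$-hard for such preferences, and they give two main exact algorithms. The first handles $n$ agents and $p$ activities with arbitrary preferences in time $(n+1)^p\poly(n)$ (Theorem~4.5); here every boat counts as a separate activity. The second handles any number of copies of a {\em single} activity with decreasing preferences (Theorem~4.8). They extend the latter to one additional activity that exists in one copy. They ask whether a constant number of additional activities, or a second activity with many copies, can be handled as well, and they leave the general case of few distinct activities unresolved.

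Later work has mostly examined other parameters. Eiben, Ganian and Ordyniak~\cite{EGO} prove W[1]-hardness with respect to the number of activities, and Ganian, Ordyniak and Rahul~\cite{GOR} study instances with few types of agents. Rosner and Tamir~\cite{RT} consider decreasing preferences in the language of jobs and machines, and solve, among other cases, that of a constant number of job (that is, agent) types. Closest to our setting, Constantinescu et al.~\cite{hiking} give a polynomial-time algorithm for Woeginger's hiking problem, in which one activity has unlimited copies and every agent approves an interval of group sizes. We are not aware of an earlier exact polynomial-time algorithm for two activities with decreasing preferences and arbitrary given numbers of copies.

In this paper, we show that decreasing preferences are tractable for every fixed number $K$ of activity types. Our algorithm runs in time $(n+1)^p\,n^{3K/2+O(1)}$ in the presence of $p$ further activities with arbitrary preferences. It therefore covers the settings of both theorems above and answers both questions. If the numbers of copies are polylogarithmic, $3K/2$ can be replaced by $K$. We prove that even then the exponent cannot be pushed below $K-1$ unless the Strong Exponential Time Hypothesis fails.

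We also determine how far the assumption on preferences can be relaxed. The problem stays polynomial for fixed $K$ if the sizes that an agent {\em rejects} form an interval. If the sizes that she {\em approves} form an interval, it is $\np$-hard for $K=2$, so the tractability of the hiking problem does not extend to two activities. Altogether, we classify every fixed combination of activity types from these classes as polynomial-time solvable or $\np$-hard.

\section{Formal Model}
We follow the terminology of~\cite{gasp}, and write $[x,y]$ for the set of integers $s$ with $x\le s\le y$.

\begin{definition}
An instance of $\aGASP$ consists of {\em agents} $N=[1,n]$, {\em activities} $A^*$, a {\em void activity} $\aes$, and a set $S_i^{\downarrow a}\subseteq[1,n]$ for each $i\in N$ and $a\in A^*$. Agent $i$ {\em approves} $(a,s)$ if $s\in S_i^{\downarrow a}$.
\end{definition}

Activities $a$ and $b$ are {\em equivalent} if $S_i^{\downarrow a}=S_i^{\downarrow b}$ for all $i$. We assume that $A^*$ is partitioned into {\em types}, each consisting of equivalent activities, which we call its {\em copies}. A type is {\em simple} if it has one copy and {\em $\infty$-copyable} if it has at least $n$ copies. Throughout, $n\ge4$, and $\poly$ stands for a polynomial in the input size whose degree is an absolute constant.

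\subsection{Special Cases}
We impose restrictions on preferences separately for each type.

\begin{definition}
A type $a$ is {\em increasing}, {\em decreasing}, {\em interval} or {\em co-interval} if for every agent $i$ the set $S_i^{\downarrow a}$ has the form $[\ell_i,n]$, $[1,u_i]$, $[\ell_i,u_i]$ or $[1,u_i]\cup[\ell_i,n]$, respectively. Empty intervals are allowed. For a decreasing type, $u_i\in[0,n]$ is the {\em tolerance} of agent $i$.
\end{definition}

Such preferences are given by their thresholds. Note that a co-interval type allows some agents to have increasing and others to have decreasing preferences for the same activity.

\section{Solution Concepts}
We use the solution concepts of~\cite{gasp}.

\begin{definition}
An {\em assignment} is a map $\pi:N\to A^*\cup\{\aes\}$. The agents sent to an activity $a\in A^*$, if there are any, form a {\em group}. The assignment is {\em individually rational} if every agent sent to an activity $a\in A^*$ approves $(a,|\pi^{-1}(a)|)$.
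\end{definition}

Let $\#(\pi)$ be the number of agents not sent to $\aes$. An individually rational assignment is {\em maximum} if it maximizes $\#(\pi)$, and {\em perfect} if $\#(\pi)=n$. It is {\em Nash stable} if no agent sent to $\aes$ approves $(a,|\pi^{-1}(a)|+1)$ for any $a\in A^*$.

\section{Computing Good Outcomes}
We begin with two lower bounds, which show what can be expected of an algorithm for few types. We then present the algorithms and the resulting dichotomy, and finally turn to Nash stability.

\subsection{Individual Rationality: Hardness Results}
Our first result shows that an interval type cannot be combined with a second type that has many copies.

\begin{theorem}\label{thm:np}
Deciding whether a perfect assignment exists is $\np$-complete for instances with two types $a$ and $b$, where $a$ is an $\infty$-copyable interval type, in each of the following cases:
\begin{itemize}
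\item[(i)] $b$ is an $\infty$-copyable interval type;
\item[(ii)] $b$ is a decreasing type whose number of copies is part of the input.
\end{itemize}
\end{theorem}
\begin{proof}
Membership in $\np$ is clear. Take a CNF formula with variables $z_1,\dots,z_v$ and clauses $C_1,\dots,C_m$. For a literal $\lambda$ and $j\in[1,m]$, let $e(\lambda,j)=0$ if $\lambda$ occurs in $C_j$, and $e(\lambda,j)=1$ otherwise. Let $e(\lambda,0)=0$, and let $e(\lambda,m+1)$ be $0$ for positive and $1$ for negative literals. Put
\[
q_1=2v-1,\qquad q_2=\dots=q_m=v,\qquad q_{m+1}=v+1,
\]
and let $L=2v(m+2)$ and $\sigma_h=L+2h$. Note that $\sum_jq_j=L/2$. The instance for case~(i) has the following agents.
\begin{itemize}
\item For $h\in[1,v]$ there are $\sigma_h-m-1$ agents who approve only $(a,\sigma_h)$ and $(a,\sigma_h+1)$.
\item For $j\in[1,m+1]$ there are $jL$ {\em guards of level $j$}. They approve only the sizes $[jL,jL+q_j]$ of $b$.
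\item For each literal $\lambda$ and $j\in[1,m+1]$ there are $1+e(\lambda,j)-e(\lambda,j-1)$ {\em $\lambda$-agents of level $j$}. They approve the sizes $[L,jL+q_j]$ of $b$. They also approve $(a,\sigma_h)$ if $\lambda=z_h$, and $(a,\sigma_h+1)$ if $\lambda=\neg z_h$.
\end{itemize}
For case~(ii) we lower all left endpoints for $b$ to $1$ and provide $m+1$ copies of $b$.

There are $j+e(\lambda,j)$ $\lambda$-agents of level at most $j$, and fewer than $L$ literal agents in total. A truth assignment satisfies the formula if and only if
\begin{equation}\label{eq:prefix}
\sum_{\lambda\text{ true}}\bigl(j+e(\lambda,j)\bigr)\le q_1+\dots+q_j\qquad\text{for all }j\in[1,m+1].
\end{equation}
Indeed, the right-hand side equals $vj+v-1$ for $j\le m$, and the last inequality always holds.

Suppose that the formula is satisfiable. For each $h$, the $\sigma_h-m-1$ agents of the first kind and the agents of the false literal of $z_h$ form a group for $a$ that they all approve. We put the guards of level $j$ into the $j$-th copy of $b$. We then sort the agents of true literals by increasing level, and add the first $q_1$ of them to the first copy, the next $q_2$ to the second, and so on. By~\eqref{eq:prefix} everybody is placed, and the $j$-th copy only receives agents of level at least $j$. This assignment is perfect in both instances.

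Conversely, consider a perfect assignment in case~(i). Every group for $b$ has size at least $L$, so it contains a guard. Guards of different levels cannot share a group, and there are too few literal agents to complete two groups with guards of the same level. Hence at most $m+1$ copies of $b$ are used, and the assignment is also perfect in case~(ii). It thus suffices to treat case~(ii).

Only $\sigma_h+m+2<2\sigma_h$ agents approve $(a,\sigma_h)$ or $(a,\sigma_h+1)$, so exactly one group for $a$ has one of these sizes. It contains everybody who approves its size. In particular, it contains all agents of one literal of $z_h$ and none of the other; we declare the former literal false. All agents of true literals are then assigned to copies of $b$.

Let $t_1\le\dots\le t_{m+1}$ be the least tolerances in the copies of $b$, with value $0$ for an unused copy. These numbers bound the group sizes. By induction, $t_j\le jL+q_j$: otherwise the $\sum_{i\le j}iL$ guards of level at most $j$ would lie in copies of total size at most $\sum_{i<j}(iL+q_i)$. If $t_j<jL+q_j$ for some $j$, then $t_j\le(j-1)L+2v$. This gives $\sum_it_i\le\sum_iiL-L+L/2+2v$, which is less than the number of guards. So $t_j=jL+q_j$ for all $j$. The first $j$ copies therefore contain all guards and all agents of true literals of level at most $j$, which implies~\eqref{eq:prefix}.
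\end{proof}

Our second result concerns decreasing types only. We use the Strong Exponential Time Hypothesis (SETH)~\cite{IP}. By the sparsification lemma~\cite{IPZ}, it implies that for every $\eta>0$ there is a $\gamma$ such that satisfiability of CNF formulas with $v$ variables and at most $\gamma v$ clauses cannot be decided in time $O(2^{(1-\eta)v})$. As in the work of P\u{a}tra\c{s}cu and Williams~\cite{PW}, we split the variables into a constant number of parts.

\begin{theorem}\label{thm:seth}
Fix $K\ge3$ and $\varepsilon>0$. Under SETH, a maximum individually rational assignment for $K$ decreasing types cannot be found in time $O(n^{K-1-\varepsilon})$, even if each type has at most $\log^2n$ copies.
\end{theorem}
\begin{proof}
Take a formula with $v$ variables and $m\le\gamma v$ clauses. Split the variables into $K-1$ parts of size at most $\lceil v/(K-1)\rceil$, and add an empty $K$-th part. Let $D=2^{\lceil v/(K-1)\rceil}$ and $E=(K-1)D$. The low-order bits of a number $\delta\in[0,E]$ encode a truth assignment for part $c$. Let $e_c(j,\delta)=0$ if this assignment satisfies clause $j$, and $e_c(j,\delta)=1$ otherwise. Put
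\[
M=Km,\qquad L=4M^2E,\qquad V=ME+K-1,\qquad \Lambda_j=\sum_{i<j}iL,
\]
and let $s(j,\delta)=jL+M\delta+1$ for $j\in[1,m]$ and $\delta\in[0,E]$.

Each type $c\in[1,K]$ has $m$ copies, and every positive tolerance is one of the numbers $s(j,\delta)$. Type $c$ has $\Lambda_{m+1}$ {\em private} agents, whose tolerance for the other types is $0$. Their tolerances for $c$ are chosen so that, for all $j$ and $\delta$, exactly
\[
\Lambda_j+jM\delta+e_c(j,\delta)
\]
of them have tolerance less than $s(j,\delta)$. This is possible because these counts are non-decreasing in $s(j,\delta)$ and at most $\Lambda_{m+1}$. There are also {\em shared} agents, who have the same tolerance for all types: $K$ agents with tolerance $s(j,E)$ for each $j\in[1,m]$, and $mME+V$ further agents with tolerance $s(m,E)$. Thus
\[
n=K\Lambda_{m+1}+Km+mME+V .
\]
We will show that the formula is satisfiable if and only if some individually rational assignment leaves out at most $V$ agents. Since $D\le n\le2^{v/(K-1)}v^{O(1)}$, and hence $m\le\log^2n$ for large $v$, this proves the theorem.

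Suppose that every copy is given a {\em capacity} $t$, meaning that it offers $t$ seats to agents with tolerance at least $t$. Any seating is individually rational. For $x\in(\mathbb Z_{\ge0}\cup\{\infty\})^K$, let $\Delta(x)$ be the number of agents whose tolerance for each type $c$ is at most $x_c$, minus the total capacity of those copies of each type $c$ whose capacity is at most $x_c$. By the deficiency form of Hall's theorem, the least possible number of unseated agents is $\max_x\Delta(x)$. The maximum is attained at a point where each $x_c$ is either $\infty$ or one less than a capacity of type $c$.

Consider capacities of the form $s(j,\delta_{c,j})$, one for each $c$ and $j$, and put $\psi_c(j)=j\delta_{c,j}-\sum_{i<j}\delta_{c,i}$. If $x_c=s(j_c,\delta_{c,j_c})-1$ for all $c$ and $j_*=\min_cj_c$, then $K(j_*-1)$ shared agents are counted, and
\begin{equation}\label{eq:def}
\Delta(x)=\sum_{c=1}^K\Bigl(M\psi_c(j_c)+e_c(j_c,\delta_{c,j_c})-(j_c-j_*)\Bigr).
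\end{equation}
If some but not all coordinates are $\infty$, we take $j_*$ over the finite ones, and the summand of each infinite coordinate becomes $j_*-1-m-M\sum_j\delta_{c,j}<0$. If all coordinates are $\infty$, then $\Delta(x)=V+M(mE-\sum_{c,j}\delta_{c,j})$.

Let $\delta_1,\dots,\delta_{K-1}<D$ encode a satisfying assignment, let $\delta_K=E-\sum_{c<K}\delta_c$, and set $\delta_{c,j}=\delta_c$. Then $\psi_c(j)=\delta_c$, so the $c$-th summand is at most $M\delta_c+1$. At least one summand is smaller than this: some coordinate is infinite, or some $j_c$ exceeds $j_*$, or all $j_c$ equal $j_*$ and some part satisfies clause $j_*$. As $\Delta(\infty,\dots,\infty)=V$, we obtain $\Delta\le V$ everywhere.

Conversely, suppose that at most $V$ agents are left out. Let the capacity of a copy be the least tolerance of its members, or $s(1,0)$ if it is unused. Let $t_{c,1}\le\dots\le t_{c,m}$ be the capacities of type $c$. We have $t_{c,j}\le s(j,E)$. This is trivial for $j=m$, and at a first violation $j<m$ at least $\Lambda_{j+1}$ private agents would compete for at most $\Lambda_j+m(ME+1)<\Lambda_{j+1}-V$ seats. We also have $t_{c,j}\ge s(j,0)$, since otherwise the total capacity would be at most $K\Lambda_{m+1}+Km+KmME-L<n-V$. So $t_{c,j}=s(j,\delta_{c,j})$ for some $\delta_{c,j}\in[0,E]$.

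Let $\delta_c=\max_j\psi_c(j)$. Applying~\eqref{eq:def} with maximizing indices gives
\[
M\sum_c\delta_c\le V+K(m-1)<M(E+1),
\]
so $\sum_c\delta_c\le E$. From $\psi_c(j)\le\delta_c$ we get $\delta_{c,j}\le\delta_c$ by induction on $j$. On the other hand, $\Delta(\infty,\dots,\infty)\le V$ gives $\sum_{c,j}\delta_{c,j}\ge mE$. Hence $\delta_{c,j}=\delta_c$ for all $c$ and $j$, and $\sum_c\delta_c=E$. Now~\eqref{eq:def} with all $j_c=j$ yields $\sum_ce_c(j,\delta_c)\le K-1$. Thus the assignment encoded by $\delta_1,\dots,\delta_{K-1}$ satisfies every clause.
\end{proof}

\subsection{Individual Rationality: Easiness Results}
We now come to our main result.

\begin{theorem}\label{thm:main}
Suppose that $A^*$ consists of $K$ decreasing types with $k_1,\dots,k_K\ge1$ copies, and of $p$ activities $b_1,\dots,b_p$ with arbitrary preferences. Then a maximum individually rational assignment can be found in time
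\[
(n+1)^p\cdot\prod_{c=1}^K\bigl(n\cdot\min\{k_c,\sqrt n\}\bigr)\cdot(\log n)^{O(K)}\cdot\poly .
\]
\end{theorem}

For fixed $K$ and $p$ this is $n^{p+3K/2+O(1)}$. It is $n^{p+K+O(1)}$ if all $k_c$ are polylogarithmic in $n$.

The algorithm sweeps through the tolerances of each type from high to low, recruiting agents and forming groups as it goes. The difficulty is that the types rank the agents differently, and we cannot afford to remember who has been recruited. We will show that the $K$ sweeps can be interleaved so that an agent is never needed again once {\em any} of them has passed her. The positions of the sweeps then describe the remaining agents. This is reminiscent of the description of efficient allocations by picking sequences~\cite{BK}; our proof uses the uncrossing of tight sets familiar from polymatroid theory~\cite{Edmonds}.

As in~\cite[Theorem~4.5]{gasp}, we try all vectors $(n_1,\dots,n_p)\in[0,n]^p$ of group sizes for $b_1,\dots,b_p$. Fix one of them. Call $Y\subseteq N$ {\em spare} if $N\setminus Y$ contains disjoint sets of sizes $n_1,\dots,n_p$ such that all members of the $j$-th set approve $(b_j,n_j)$. If the empty set is not spare, we discard the vector. Otherwise the spare sets are the complements of the spanning sets of a transversal matroid, so they are the independent sets of its dual. The rank function $\rho$ of this dual can be evaluated by bipartite matching. For $p=0$ we simply have $\rho(Y)=|Y|$.

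We will use Rado's theorem~\cite{Rado}. Given subsets $T_1,\dots,T_K$ of a matroid and integers $d_c\ge0$, it states that there are disjoint sets $Y_c\subseteq T_c$ with $|Y_c|=d_c$ and independent union if and only if $\bigcup_{c\in J}T_c$ has rank at least $\sum_{c\in J}d_c$ for every $J\subseteq[1,K]$.

Let $u_i^c$ be the tolerance of agent $i$ for type $c$, and let $\nu$ be the power of two with $n\le\nu<2n$. For $x\in[0,\nu]^K$ put
\[
U(x)=\{i\in N\mid u_i^c>x_c\text{ for some }c\},\qquad f(x)=\rho(U(x)).
\]
Write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum. We have $U(x\wedge x')=U(x)\cup U(x')$ and $U(x\vee x')\subseteq U(x)\cap U(x')$. Hence $f$ is non-increasing and
\begin{equation}\label{eq:sub}
f(x\wedge x')+f(x\vee x')\le f(x)+f(x').
\end{equation}
For $x\ge x'$ and $J\subseteq[1,K]$, let $x^J$ agree with $x'$ on $J$ and with $x$ elsewhere. We call $d\in\mathbb Z_{\ge0}^K$ {\em available} for $(x,x')$ if
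\[
\sum_{c\in J}d_c\le f(x^J)-f(x)\qquad\text{for all }J\subseteq[1,K].
\]
This forces $d_c=0$ whenever $x_c=x'_c$. A {\em sweep} is a sequence $(\nu,\dots,\nu)=x^0\ge x^1\ge\dots\ge x^T=(0,\dots,0)$, together with vectors $d^t$ that are available for $(x^{t-1},x^t)$. Our first lemma says that every sweep can be carried out.

\begin{lemma}\label{lem:recruit}
For every sweep there are pairwise disjoint sets $Y_c^t$ with spare union such that $|Y_c^t|=d_c^t$, and $x_c^t<u_i^c\le x_c^{t-1}$ for all $i\in Y_c^t$.
\end{lemma}
\begin{proof}
Fix $t$, and write $x=x^{t-1}$ and $x'=x^t$. Contract $U(x)$ in the matroid of spare sets, and let $T_c=\{i\notin U(x)\mid u_i^c>x'_c\}$. In the contraction, $\bigcup_{c\in J}T_c$ has rank $f(x^J)-f(x)$. Rado's theorem gives disjoint sets $Y_c^t\subseteq T_c\subseteq U(x')\setminus U(x)$ of the required sizes whose union is independent in the contraction. By induction, the sets from earlier steps form a spare subset of $U(x)$. Adding the new sets therefore keeps the union spare.
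\end{proof}

The second lemma says that sweeps lose nothing, even if each coordinate may only stop at prescribed points.

\begin{lemma}\label{lem:chain}
Let $X_1,\dots,X_K$ be disjoint sets with spare union, and let $\{0,\nu\}\subseteq C_c\subseteq[0,\nu]$ for each $c$. There is a sweep in which, at every step, each coordinate $c$ either stays or moves to the next smaller element of $C_c$, and
\[
\sum_{t:\,x_c^t\ge y}d_c^t\ \ge\ |\{i\in X_c\mid u_i^c>y\}|\qquad\text{for all $c$ and all $y\in C_c$}.
\]
\end{lemma}
\begin{proof}
For $y\in C_c$, initially set $H_c(y)=|\{i\in X_c\mid u_i^c>y\}|$. Then
\begin{equation}\label{eq:H}
\sum_cH_c(x_c)\le f(x)\qquad\text{for all }x\in C_1\times\dots\times C_K,
\end{equation}
since the left-hand side counts a spare subset of $U(x)$. Increase individual values $H_c(y)$ by one for as long as this is possible without violating~\eqref{eq:H}. At the end, call $x$ {\em tight} if~\eqref{eq:H} holds with equality. For every $c$ and $y\in C_c$ there is a tight $x$ with $x_c=y$. Raising the $c$-th coordinate of this point does not increase $f$, so $H_c$ is non-increasing. Also, $H_c(\nu)=0$ because $f(\nu,\dots,\nu)=0$.

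By~\eqref{eq:sub} and~\eqref{eq:H}, the tight points are closed under $\wedge$ and $\vee$. In particular, $(\nu,\dots,\nu)$ and $(0,\dots,0)$ are tight. Let $x^0\ge\dots\ge x^T$ be an inclusion-maximal chain of distinct tight points. Suppose that $x_c^t<y<x_c^{t-1}$ for some $y\in C_c$, and take a tight $z$ with $z_c=y$. Then $(z\vee x^t)\wedge x^{t-1}$ is a tight point strictly between $x^t$ and $x^{t-1}$, a contradiction. So the chain has the required form.

Let $d_c^t=H_c(x_c^t)-H_c(x_c^{t-1})\ge0$. For $x=x^{t-1}$ and $x'=x^t$, tightness of $x$ gives
\[
\sum_{c\in J}d_c^t=\sum_cH_c(x_c^J)-f(x)\le f(x^J)-f(x),
\]
so $d^t$ is available. The sum in the statement telescopes to $H_c(y)$.
\end{proof}

Besides its position, each type must remember how many groups it has formed and how many recruited agents are still waiting for a group. We keep the number of such combinations small by taking long steps whenever the position is far from all group sizes.

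A {\em dyadic interval} is a subset of $[1,\nu]$ of the form $I=[(j-1)2^h+1,j2^h]$. Let $I^+$ be the dyadic interval of twice the length that contains $I$, with $I^+=I$ for $I=[1,\nu]$. For $I=[\alpha,\beta]$ define
\begin{align*}
w_c(I)&=|I^+|+|\{i\in N\mid u_i^c\in I^+\}|,\\
Z_c(I)&=\bigl\{(g,r)\in\mathbb Z_{\ge0}^2\bigm| g\le\min\{k_c,n/\beta\},\ r\le\beta,\ \min\{r,\beta-r\}\le w_c(I)\bigr\}.
\end{align*}
We claim that, summing over all dyadic intervals,
\begin{equation}\label{eq:count}
\sum_I|Z_c(I)|=O\bigl(n\cdot\min\{k_c,\sqrt n\}\cdot\log n\bigr).
\end{equation}
Consider the intervals of one of the $O(\log n)$ lengths. Their values $w_c(I)$ add up to $O(n)$, and each of them admits at most $2w_c(I)+2$ values of $r$. So they contribute $O(nk_c)$. Moreover, those with $\beta>\sqrt n$ contribute $O(n^{3/2})$, since $g\le\sqrt n$. Each of the at most $\sqrt n$ others contributes at most $(n/\beta+1)(\beta+1)=O(n)$. This proves~\eqref{eq:count}.

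Among the individually rational assignments with sizes $n_1,\dots,n_p$ for $b_1,\dots,b_p$, call $\pi$ {\em extremal} if it maximizes $\#(\pi)$ and, subject to this, the sum of the squared group sizes. A size is {\em used} by type $c$ if some group of this type has that size. The {\em blocks} of type $c$ are the singletons of the used sizes and the maximal dyadic intervals that contain no used size. They partition $[1,\nu]$.

Let $X_c$ be the set of agents in groups of type $c$, and let $s_1\ge\dots\ge s_m$ be the sizes of these groups. For $y\in[0,\nu]$ put
\[
g_c(y)=|\{j\mid s_j>y\}|,\qquad r_c(y)=|\{i\in X_c\mid u_i^c>y\}|-\sum_{j:\,s_j>y}s_j .
\]

\begin{lemma}\label{lem:states}
If $\pi$ is extremal and $I=[\alpha,\beta]$ is a block of type $c$, then $(g_c(y),r_c(y))\in Z_c(I)$ for both $y=\beta$ and $y=\alpha-1$.
\end{lemma}
\begin{proof}
Write $g=g_c(y)$ and $r=r_c(y)$. Every used size greater than $y$ is at least $\beta$, so $g\le\min\{k_c,n/\beta\}$. If $g=m$, then $r=0$ and we are done. So let $g<m$.

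At least $s_1+\dots+s_j$ members of $X_c$ have tolerance at least $s_j$. We may therefore assume that the groups $1,\dots,m$ are filled in order of non-increasing tolerance; this changes neither $X_c$ nor the sizes. Then no member of a group after the $j$-th has tolerance greater than $s_j$. Otherwise we could move her to group $j$, whose members are at least as tolerant, and increase the sum of squares.

Since $s_{g+1}\le y$, it follows that $r$ is the number of members of group $g+1$ with tolerance greater than $y$. In particular, $0\le r\le\beta$. The interval $I^+$ contains some used size $s$. If $s>y$, then $g\ge1$, and these $r$ agents have tolerances in $[y+1,s_g]\subseteq[\alpha,s]\subseteq I^+$. Hence $r\le w_c(I)$. If $s\le y$, then $[s_{g+1},\beta]\subseteq[s,\beta]\subseteq I^+$. This interval contains the tolerances of the other $s_{g+1}-r$ members of group $g+1$. Hence $\beta-r=(\beta-s_{g+1})+(s_{g+1}-r)\le w_c(I)$.
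\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A {\em state} consists of a counter $q\in[0,n]$ and, for each type $c$, either the symbol {\em done} or a dyadic interval $I_c$ with a pair $(g_c,r_c)\in Z_c(I_c)$. Its position $x$ is given by $x_c=\max I_c$, or $x_c=0$ if $c$ is done. A state is {\em initial} if $x=(\nu,\dots,\nu)$ and $q$ and all $g_c,r_c$ are zero. It is {\em final} if all types are done. A {\em move} has two parts.
\begin{enumerate}
\item[(a)] Choose a nonempty set $Q$ of types that are not done. Let $x'_c=\min I_c-1$ for $c\in Q$, and $x'_c=x_c$ otherwise. Choose a vector $d$ available for $(x,x')$, and add $\sum_cd_c$ to $q$. For each $c\in Q$, choose an integer $e_c\ge0$ and replace $(g_c,r_c)$ by
\[
(g_c+e_c,\ r_c+d_c-e_c\min I_c).
\]
The new pair must belong to $Z_c(I_c)$.
\item[(b)] For each $c\in Q$ with $x'_c>0$, replace $I_c$ by a dyadic interval $I'_c$ with $\max I'_c=x'_c$ and $(g_c,r_c)\in Z_c(I'_c)$. For each $c\in Q$ with $x'_c=0$, require $r_c=0$ and mark $c$ as done.
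\end{enumerate}
The algorithm finds a final state with the largest counter among those reachable from an initial state.

First, a path to a final state with counter $q$ yields an individually rational assignment with $q+\sum_jn_j$ participants. The path defines a sweep. Take the sets $Y_c^t$ of Lemma~\ref{lem:recruit}; together with the groups for $b_1,\dots,b_p$, they can be found by one bipartite matching computation. In step $t$, each type $c\in Q$ adds $Y_c^t$ to its $r_c$ waiting agents, and forms $e_c$ groups of size $\min I_c$ from them. All these agents have tolerance at least $\min I_c$. There are enough of them because $r_c$ stays non-negative, and enough copies because $g_c\le k_c$. At the end nobody is waiting.

Second, some path attains the value of an extremal assignment $\pi$. Let $C_c$ consist of $0$ and the right endpoints of the blocks of type $c$. Apply Lemma~\ref{lem:chain} to the sets $X_c$ of $\pi$, omit any steps in which no coordinate moves, and apply Lemma~\ref{lem:recruit}. The sets $Y_c^1,Y_c^2,\dots$ contain at least $|X_c|$ agents in total. List them in this order, and let $X'_c$ consist of the first $|X_c|$ agents. For each $y\in C_c$, the agents with tolerance greater than $y$ come first in this list. So $X'_c$ has at least as many of them as $X_c$.

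For every used size $s_j$ we have $s_j-1\in C_c$. Hence $X'_c$ contains at least $s_1+\dots+s_j$ agents with tolerance at least $s_j$, and it can be divided into approved groups of sizes $s_1,\dots,s_m$. Since $\bigcup_cX'_c$ is spare, we obtain an individually rational assignment $\pi'$ with the same group sizes as $\pi$. Thus $\pi'$ is extremal and has the same blocks.

Now follow the sweep, using the blocks as the intervals $I_c$. In step $t$ take $d_c=|X'_c\cap Y_c^t|$. This vector is available, as it is at most $d^t$. Let $e_c$ be the number of groups of type $c$ and size $\min I_c$. After each move, the pair of type $c$ equals $(g_c(x'_c),r_c(x'_c))$, evaluated for $\pi'$. By Lemma~\ref{lem:states}, and because $r_c(0)=0$, all these moves are legal. The final counter is $\sum_c|X_c|$, as required.

It remains to compute the reachable states without examining the moves one by one. We process the tuples $(I_1,\dots,I_K)$, whose entries may be {\em done}, in order of decreasing $\sum_cx_c$. The reachable states with a given tuple form a subset of $Z=[0,n]\times\prod_cZ_c(I_c)$, where the product is over the types that are not done. Each $Z_c(I_c)$ is a union of two translates of one rectangle. So $Z$ is a union of at most $2^K$ translates of a box of dimension at most $2K+1$.

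For fixed $Q$, part~(a) of a move adds a displacement vector to the current point of $Z$. The set of permitted displacements depends only on the tuple and on $Q$. A displacement determines $d$ and the numbers $e_c$, so it can be tested in time $2^{O(K)}\poly$. For each pair of a source box and a target box, the relevant displacements lie in a box with at most $2^{2K+1}|Z|$ points, and we list the permitted ones. The points reached are obtained from the sumset of this list and the reachable points of the source box. This sumset is the support of a product of two polynomials, and the fast Fourier transform computes it in time $2^{O(K)}|Z|\poly$. Part~(b) then copies each point reached to at most $(1+\log_2\nu)^K$ later tuples.

Summing over all sets $Q$, pairs of boxes and tuples, the running time is
\[
\prod_{c=1}^K\Bigl(1+\sum_I|Z_c(I)|\Bigr)\cdot(\log n)^{O(K)}\cdot\poly .
\]
A path has at most $K\nu$ moves, so we can recover one within the same bound by repeatedly scanning the reachable states for a predecessor. The theorem follows from~\eqref{eq:count} by taking the best result over all $(n_1,\dots,n_p)$.
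\end{proof}

Darmann et al.\ observe that all groups of an increasing type can be merged, so such a type counts as one of the $p$ unrestricted activities. Co-interval types can be accommodated as well.

\begin{corollary}\label{cor:coint}
For every fixed $K$, a maximum individually rational assignment for $K$ co-interval types can be found in time $n^{7K/2+O(1)}$.
\end{corollary}
\begin{proof}
Consider an individually rational assignment and a type with $k>2$ copies and approval sets $[1,u_i]\cup[\ell_i,n]$. Label a participant of this type {\em low} if her group has size at most $u_i$, and {\em high} otherwise. Low agents accept all smaller groups, and high agents accept all larger ones. Order the groups by non-decreasing size. While some high agent is in an earlier group than some low agent, exchange the two, keeping their labels. This preserves individual rationality and terminates, since high agents only move to later groups.

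Now at most one group contains both labels, and the groups of high agents only can be merged. So at most two groups contain high agents. Without changing the optimum, we may therefore keep two copies as unrestricted activities, and turn the other $k-2$ into a decreasing type with tolerances $u_i$. Theorem~\ref{thm:main} applies with $p\le2K$.
\end{proof}

One case is still missing from the classification: an interval type whose companions avoid Theorem~\ref{thm:np}. It is settled by adding counters to the dynamic program of Constantinescu et al.~\cite{hiking}, which builds on the work of Even et al.~\cite{Even}.

\begin{proposition}\label{prop:int}
Suppose that $A^*$ consists of one interval type $a$ with $k$ copies, some $\infty$-copyable decreasing types, and activities $b_1,\dots,b_p$ with arbitrary preferences. Then a maximum individually rational assignment can be found in time $n^{O(p)}\poly$.
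\end{proposition}
\begin{proof}
Fix the sizes $n_1,\dots,n_p$. Besides $a$, an agent has the following {\em outside options}: the void activity, each $b_j$ such that she approves $(b_j,n_j)$, and a copy of her own of any decreasing type for which her tolerance is positive. We describe a partial solution by a vector $w\in[0,n]^{p+2}$. It counts the agents sent to each $b_j$, the agents sent to $\aes$, and the groups for $a$. Let $O_i$ be the set of vectors contributed by the outside options of agent $i$, and let $\mathbf e$ be the last unit vector.

Number the agents so that their intervals for $a$ satisfy $u_1\le\dots\le u_n$, writing an empty interval as $[1,0]$. Forming groups for $a$ amounts to giving some agents labels $s_i\in[\ell_i,u_i]$ so that each label $s$ occurs a multiple of $s$ times. If $j<i$ and $\ell_j\le s_i<s_j$, exchanging the two labels is legal and increases $\sum_iis_i$. So we may always assume that there is no such pair.

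For $1\le x\le y\le n$, consider all ways to give each agent $j\le i$ with $\ell_j\in[x,y]$ an outside option or a label of at most $y$, such that every label $s<y$ occurs a multiple of $s$ times. Let $T(x,y,i)$ be the set of resulting pairs $(z,w)$, where $z$ is the number of labels equal to $y$, and $w$ does not count groups of size $y$. We have $T(x,y,0)=\{(0,0)\}$, and $T(x,y,i)=T(x,y,i-1)$ if $\ell_i\notin[x,y]$. Otherwise $T(x,y,i)$ consists of
\begin{itemize}
\item the pairs $(z,w+o)$ with $(z,w)\in T(x,y,i-1)$ and $o\in O_i$;
\item if $y\le u_i$, the pairs $(z+1,w)$ with $(z,w)\in T(x,y,i-1)$;
\item the pairs $(z,w+w'+\frac{z'+1}{s}\mathbf e)$, where $s\in[\ell_i,\min\{u_i,y-1\}]$, $(z,w)\in T(s+1,y,i-1)$, $(z',w')\in T(x,s,i-1)$, and $s$ divides $z'+1$.
\end{itemize}
In the last case agent $i$ has label $s$. The remaining problem splits because labeled agents with $\ell_j\le s$ have labels of at most $s$, while the others have larger labels.

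Finally, we consider the pairs in $T(1,n,n)$ with $z\in\{0,n\}$, with $n_j$ agents in each $b_j$, and with at most $k-z/n$ groups. Among these, over all size vectors, we pick one with the fewest agents in $\aes$.
\end{proof}

We can now state the dichotomy. A {\em signature} is a finite list of types, each with two attributes. Its preferences are increasing, decreasing, co-interval, interval or arbitrary. It is simple, $\infty$-copyable, or {\em limited}, which means that its number of copies is part of the input.

\begin{theorem}\label{thm:dich}
For a fixed signature, finding a maximum individually rational assignment is $\np$-hard if the signature contains
\begin{itemize}
\item[(i)] a non-simple type with arbitrary preferences, or
\item[(ii)] two non-simple interval types, or
\item[(iii)] a non-simple interval type and a limited decreasing or co-interval type.
\end{itemize}
For every other signature the problem can be solved in polynomial time.
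\end{theorem}
\begin{proof}
Deciding whether a perfect assignment exists is $\np$-complete for one $\infty$-copyable type with arbitrary preferences~\cite[Theorem~4.4]{gasp}. This gives~(i), and Theorem~\ref{thm:np} gives~(ii) and~(iii). In each case we let nobody approve the remaining types, and give a limited type $n$ copies where an $\infty$-copyable one is needed.

For any other signature, reduce each increasing type to one copy, and replace each co-interval type as in the proof of Corollary~\ref{cor:coint}. An $\infty$-copyable co-interval type may be assumed to have $n+2$ copies, so it leaves an $\infty$-copyable decreasing type. Treat all simple types as unrestricted activities. If there is no non-simple interval type, Theorem~\ref{thm:main} applies. Otherwise Proposition~\ref{prop:int} applies.
\end{proof}

\subsection{Nash Stability}
If every activity is increasing or decreasing, some Nash stable assignment can be found in polynomial time~\cite[Theorem~4.11]{gasp}. For few types, a simple replacement argument lets us find one with as many participants as possible.

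\begin{corollary}
For fixed numbers $K$ of decreasing types and $p$ of increasing types, a Nash stable assignment maximizing $\#(\pi)$ can be found in time $n^{p+3K/2+O(1)}$.
\end{corollary}
\begin{proof}
Compute a maximum individually rational assignment by Theorem~\ref{thm:main}. Suppose that an agent $i$ sent to $\aes$ approves $(a,s+1)$, where $a$ has $s$ participants. By maximality, some participant $j$ rejects size $s+1$. So $a$ is decreasing and $j$ has tolerance $s$, which is less than that of $i$. Replacing $j$ by $i$ preserves individual rationality and $\#(\pi)$, and increases the total tolerance of the participants in decreasing activities. After at most $n^2$ replacements the assignment is Nash stable. It is optimal because every Nash stable assignment is individually rational.
\end{proof}

\section{Conclusions and Future Work}
We have shown that, under decreasing preferences, a bounded number of activity types suffices for tractability, whatever the numbers of copies. We have also determined which other preference classes can be added. For polylogarithmically many copies, Theorems~\ref{thm:seth} and~\ref{thm:main} identify the exponent as $K$ up to an additive constant, assuming SETH. For arbitrary numbers of copies we have only located it between $K-1$ and $3K/2+O(1)$. The bottleneck in~\eqref{eq:count} is a type with about $\sqrt n$ groups of about $\sqrt n$ agents each, and we do not know whether such instances are really harder.

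\end{document}
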